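\documentclass{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{Canonical extension and canonicity via families of co-directed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{keyword}
dcpo presentation, lattice theory, canonical extension, operator, canonicity
\end{keyword}

\begin{abstract}
  Gehrke and Vosmaer showed that the canonical extension of a lattice
  is the dcpo freely generated by its filters, subject to certain
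  covers. From this and the theory of dcpo algebras they derived the
  canonicity of inequalities between operators. We give short proofs
  of both theorems from the definitions. For the first, we write down
  the map that the universal property asks for. For the second, we
  show that the extension of an operator can be computed from
  \emph{any} description of its arguments as non-empty joins of
  co-directed meets. Canonicity then takes one induction on terms,
  with no intermediate algebra of filters and no appeal to Scott
  continuity.
\end{abstract}

\maketitle

\section{Introduction}

Canonical extensions give an algebraic route to completeness theorems
in non-classical logic: if the axioms of a logic survive the passage
from an algebra to its canonical extension, then one obtains a complete
relational semantics. The basic result of this kind says that
inequalities built from operators, that is, from operations preserving
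binary joins in each coordinate, always survive. It is due to J\'onsson
and Tarski \cite{JT1951} for Boolean algebras, to Gehrke and J\'onsson
\cite{GJ1994} for bounded distributive lattices, and to Gehrke and
Harding \cite{GH2001} for all bounded lattices. Domain theory has a
preservation theorem of its own, proved by Jung, Moshier and Vickers
\cite{JMV2008} for dcpo algebras given by generators and relations.
Gehrke and Vosmaer connected the two. They attached to each lattice
$\A$ a dcpo presentation $\Delta(\A)$, proved that it presents the
canonical extension $\A^\sigma$ \cite[Theorem~12]{GV2011}, and
recovered the canonicity theorem from the domain-theoretic one
\cite[Theorem~15]{GV2011}.

In this paper we prove both of their theorems directly. Our main tool
is a single lemma. An element of $\A^\sigma$ can be written in many
ways as a non-empty join of meets of co-directed subsets of $\A$; we
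call each such way a \emph{name} of the element. The extension
$f^\sigma$ of a map $f$ is defined by applying $f$ to one particular
name of each argument. The lemma says that, if $f$ is an operator, any
other names give the same result. The names produced by one operation
can therefore be passed unchanged to the next, and so every term can be
evaluated on elements of $\A$.

The two subsections below review earlier proofs and say what we take
from them. Section~\ref{section:preliminaries} fixes the definitions.
Section~\ref{section:results} proves the presentation theorem
(Theorem~\ref{thm:presentation}) and the canonicity theorem
(Theorem~\ref{thm:canonicity}), and Section~\ref{section:discussion}
lists the steps of the earlier arguments that have been eliminated.

\subsection{Canonical extension and polarities}

Gehrke and Harding \cite{GH2001} constructed $\A^\sigma$ as the lattice
of Galois-closed sets for the relation `the filter $F$ meets the ideal
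$I$'; a construction from filters and ideals appears earlier in the
work of Ghilardi and Meloni \cite{GM1997}. The position of this lattice
inside the ideal completion of the filter completion was studied by
Gehrke and Priestley \cite{GP2008}, and Gouveia and Priestley
\cite{GoP2014} verified its properties without the theory of Galois
connections.

The proof in \cite{GV2011} starts from the other end. It takes the free
dcpo supplied by \cite{JMV2008}, and must then find out that this dcpo
is a complete lattice and that its elements are directed sets. We start
from the Galois-closed sets, where both facts are evident, and check
the universal property. The construction is the known one, and we
include its short verification to keep the proof self-contained.

\subsection{Canonical extension and operators}

The proofs of canonicity in \cite{GJ1994,GH2001} first show that the
extension of an operator preserves directed joins, and then use this to
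compare the extension of a composite with the composite of the
extensions. Topological accounts of this method can be found in
\cite{GV2010,Vosmaer2010}. The method of Ghilardi and Meloni
\cite{GM1997}, extended to arbitrary lattices by Suzuki
\cite{Suzuki2011} and developed further by Conradie and Palmigiano
\cite{CP2020}, moves an inequality first to filters and ideals and then
to arbitrary elements. The proof in \cite{GV2011} also has two stages.

The work of Ghilardi, Meloni and Suzuki is the closest to ours. The
idea of computing a term on a family of filters that generates an
element is theirs, and our names are a variant of Suzuki's bases. The
auxiliary ideal in the proof of Lemma~\ref{lem:names} is also familiar:
it is a residual of an ideal by filters, of the kind used to show that
extended operators preserve joins (compare
\cite{DGP2005,Goldblatt2019} and \cite[Lemma~13]{GV2011}). Our
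contribution is to apply this ideal to the defining formula of
$f^\sigma$ itself, where it disposes of the meets and the joins in the
same step.

\section{Preliminaries} \label{section:preliminaries}

This section contains only definitions and their immediate
reformulations. Lattices, directed sets, co-directed sets, filters and
ideals are non-empty. Filters and ideals need not be proper, and
lattices need not be bounded unless we say so. Two sets \emph{meet} if
their intersection is non-empty.

\subsection{DCPO presentations}

A \emph{dcpo} is a poset in which all directed sets have joins. A map
between dcpos is \emph{Scott-continuous} if it preserves these joins.

\begin{definition}[\cite{JMV2008}]
  A \emph{dcpo presentation} consists of a preordered set $P$ and a
  relation $x\triangleleft U$, read `$U$ covers $x$', between elements
  and directed subsets of $P$. A map $g$ from $P$ to a dcpo
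  \emph{preserves covers} if it is order-preserving and
  $g(x)\leq\bigvee g[U]$ whenever $x\triangleleft U$. A dcpo
  $\overline P$ is \emph{freely generated} by the presentation, via a
  cover-preserving map $\eta\colon P\to\overline P$, if each
  cover-preserving $g\colon P\to D$ equals $\overline g\circ\eta$ for
  exactly one Scott-continuous $\overline g\colon\overline P\to D$.
\end{definition}

As usual, this determines $\overline P$ up to an isomorphism commuting
with $\eta$.

\subsection{Filters and operators}

The free co-directed meet completion $\cF(\A)$ of a lattice $\A$ is the
set of its filters, with $F\leq G$ if and only if $F\supseteq G$. The
join of two filters in this order is their intersection. The lattice
$\A$ embeds by $a\mapsto\up a$, and $F\leq\up a$ means $a\in F$.

A map $f\colon\A_1\times\dotsb\times\A_n\to\B$ between lattices is an
\emph{operator} if it preserves binary joins in each coordinate when
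the other coordinates are fixed. It need not preserve $0$, and
constants count as nullary operators. Operators are order-preserving,
so they send co-directed sets to co-directed sets. The extension of $f$
to filters is
$f^\cF(F_1,\dotsc,F_n):=\up f[F_1\times\dotsb\times F_n]$; we will need
it only for Corollary~\ref{cor:extension}.

\subsection{Canonical extension}

\begin{definition}[\cite{GH2001}]
  Let $e$ be a lattice embedding of $\A$ into a complete lattice. The
  elements $\bigwedge e[F]$, for filters $F$, are called \emph{closed},
  and the elements $\bigvee e[I]$, for ideals $I$, are called
  \emph{open}. The embedding is a \emph{canonical extension} if it
  satisfies:
  \begin{itemize}
  \item (density) each element is both a join of closed elements and a
    meet of open elements;
  \item (compactness) if $\bigwedge e[F]\leq\bigvee e[I]$ for a filter
    $F$ and an ideal $I$, then $F$ meets $I$.
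  \end{itemize}
\end{definition}

Canonical extensions are unique up to isomorphism \cite{GH2001}, which
justifies the notation $\A^\sigma$. When working in $\A^\sigma$ we
suppress $e$, and $\bigwedge$ and $\bigvee$ are always taken in
$\A^\sigma$. For $u\in\A^\sigma$ we put
\[ \cN_u:=\{F\in\cF(\A)\mid{\textstyle\bigwedge}F\leq u\}. \]

\begin{definition}
  The \emph{$\sigma$-extension} of an order-preserving map
  $f\colon\A_1\times\dotsb\times\A_n\to\B$ sends a tuple
  $\vec u\in\A_1^\sigma\times\dotsb\times\A_n^\sigma$ to the join in
  $\B^\sigma$, over all tuples $\vec x\leq\vec u$ of closed elements,
  of the meets
  $\bigwedge\{f(\vec a)\mid\vec x\leq\vec a\in A_1\times\dotsb\times A_n\}$.
\end{definition}

For a filter $F$, compactness shows that $\bigwedge F\leq a$ if and
only if $a\in F$. The definition thus reads
\begin{equation}\label{eq:sigma}
  f^\sigma(u_1,\dotsc,u_n)=
  \bigvee_{F_1\in\cN_{u_1},\dotsc,F_n\in\cN_{u_n}}
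  \bigwedge f[F_1\times\dotsb\times F_n].
\end{equation}

\section{Direct proofs of the presentation and canonicity theorems}
\label{section:results}

\begin{definition}[\cite{GV2011}, Definition~8]
  For a lattice $\A$, the presentation $\Delta(\A)$ has underlying
  poset $\cF(\A)$. A directed set $U\subseteq\cF(\A)$ covers $F$ if
  every ideal of $\A$ that meets all members of $U$ also meets $F$.
\end{definition}

For an ideal $I$, let $\widehat I$ be the set of filters that meet $I$.
Let $\cG(\A)$ consist of all intersections of sets of the form
$\widehat I$. Ordered by inclusion, this is a complete lattice in which
meets are intersections.

\begin{lemma}\label{lem:directed}
  Every $u\in\cG(\A)$ is a down-set of $\cF(\A)$, contains the filter
  $A$, and is closed under binary intersections of filters. In
  particular, $u$ is directed.
\end{lemma}
\begin{proof}
  The three properties pass to intersections, so we may assume that
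  $u=\widehat I$. The first two are then clear. For the third, if
  $a\in F\cap I$ and $b\in G\cap I$, then $a\vee b\in F\cap G\cap I$.
\end{proof}

We define $e\colon\A\to\cG(\A)$ and $\eta\colon\cF(\A)\to\cG(\A)$ by
\[ e(a):=\widehat{\dn a}=\{G\mid a\in G\},\qquad
   \eta(F):=\bigcap_{a\in F}e(a)=\{G\mid G\leq F\}. \]
Note that $e(a)=\eta(\up a)$, so that $e$ is the restriction of $\eta$
to $\A$.

\begin{theorem}[cf.~\cite{GV2011}, Theorem~12]\label{thm:presentation}
  For every lattice $\A$, the dcpo $\cG(\A)$ is freely generated by
  $\Delta(\A)$ via $\eta$, and
  $e\colon\A\to\cG(\A)=\overline{\Delta(\A)}$ is the canonical
  extension of $\A$.
\end{theorem}
\begin{proof}
  Each $u\in\cG(\A)$ is a down-set, so $\eta(F)\subseteq u$ if and only
  if $F\in u$. Hence $u=\bigvee\eta[u]$. It also follows that
  $\bigvee\eta[U]$ is the intersection of the sets $\widehat I$ that
  include $U$. For directed $U$ this says that
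  \begin{equation}\label{eq:cover}
    F\triangleleft U\iff F\in{\textstyle\bigvee}\eta[U].
  \end{equation}
  In particular, $\eta$ preserves covers.

  Let $g\colon\cF(\A)\to D$ preserve covers. By
  Lemma~\ref{lem:directed} the join $u=\bigvee\eta[u]$ is directed, so
  the only candidate for $\overline g$ is
  \[ \overline g(u):={\textstyle\bigvee}g[u]. \]
  This map is order-preserving, and $\overline g\circ\eta=g$. If
  $W\subseteq\cG(\A)$ is directed, then $U:=\bigcup W$ is directed and
  $\bigvee\eta[U]=\bigvee W$. By \eqref{eq:cover}, every
  $F\in\bigvee W$ is covered by $U$, so
  $g(F)\leq\bigvee g[U]=\bigvee\overline g[W]$. Thus
  $\overline g(\bigvee W)\leq\bigvee\overline g[W]$, and $\overline g$
  is Scott-continuous. This proves the first claim.

  For the second, observe that $\bigwedge e[F]=\eta(F)$ and
  $\bigvee e[I]=\bigcup e[I]=\widehat I$. Density holds because each
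  $u$ equals $\bigvee\eta[u]$ and is an intersection of sets
  $\widehat I$. Compactness holds because $\eta(F)\subseteq\widehat I$
  means $F\in\widehat I$. Finally, $e(a\wedge b)=e(a)\cap e(b)$, and
  $e(a)\subseteq\widehat I$ if and only if $a\in I$. Taking $I=\dn b$
  shows that $e$ is an order-embedding. The same equivalence shows that
  $e(a\vee b)$ and $e(a)\vee e(b)$ are included in the same sets
  $\widehat I$, so they are equal.
\end{proof}

\begin{remark}
  The model of $\overline{\Delta(\A)}$ used in \cite{GV2011} is equal
  to $\cG(\A)$, not just isomorphic to it. A \emph{$C$-ideal} is a
  down-set that contains every element covered by one of its subsets.
  The model in question is the least family of $C$-ideals that contains
  those generated by one element and is closed under directed joins. By
  \eqref{eq:cover}, the members of $\cG(\A)$ are $C$-ideals, and the
  $C$-ideal generated by a directed set $U$ is $\bigvee\eta[U]$. So
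  $\cG(\A)$ is such a family, and it is the least one because
  $u=\bigvee\eta[u]$.

  This also shows that $\cG(\A)$ consists exactly of the
  \emph{directed} $C$-ideals. The description of
  $\overline{\Delta(\A)}$ as the set of all $C$-ideals in
  \cite[Lemma~10]{GV2011} needs this qualification: for the
  four-element Boolean lattice, all six down-sets of $\cF(\A)$ are
  $C$-ideals.
\end{remark}

We turn to canonicity. The argument works in any canonical extension
and does not use the universal property.

\begin{definition}
  A \emph{name} of $u\in\A^\sigma$ is a non-empty family $\cS$ of
  co-directed subsets of $A$ such that
  $u=\bigvee_{S\in\cS}\bigwedge S$.
\end{definition}

If $\cS$ is a name of $u$ and $I$ is an ideal, then compactness,
applied to the filters $\up S$, gives
\begin{equation}\label{eq:test}
  u\leq{\textstyle\bigvee}I\iff I\text{ meets every member of }\cS.
\end{equation}
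By density and compactness,
$\cN_u=\bigcap\{\widehat I\mid u\leq\bigvee I\}$. So
Lemma~\ref{lem:directed} shows that $\cN_u$ is non-empty and closed
under binary intersections, and by density it is a name of $u$.

\begin{lemma}\label{lem:names}
  Let $f\colon\A_1\times\dotsb\times\A_n\to\B$ be an operator, and let
  $\cS_i$ be any name of $u_i\in\A_i^\sigma$, for $1\leq i\leq n$. Then
  \[ f^\sigma(u_1,\dotsc,u_n)=
     \bigvee_{S_1\in\cS_1,\dotsc,S_n\in\cS_n}
     \bigwedge f[S_1\times\dotsb\times S_n]. \]
\end{lemma}
\begin{proof}
  Call the right-hand side $w$. For the names $\cN_{u_i}$ the claim is
  \eqref{eq:sigma}. Since we can change names one at a time, it
  suffices by symmetry to show that, with $\cS_2,\dotsc,\cS_n$ fixed,
  $w$ is the same for all names $\cS_1$ of $u_1$.

  By density, $w$ is determined by the ideals $I$ of $\B$ with
  $w\leq\bigvee I$. The sets $f[S_1\times\dotsb\times S_n]$ form a name
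  of $w$. So by \eqref{eq:test}, $w\leq\bigvee I$ if and only if, for
  every $T=S_2\times\dotsb\times S_n$ with $S_i\in\cS_i$, the set
  \[ J:=\{a\in A_1\mid f(a,b)\in I\text{ for some }b\in T\} \]
  meets every member of $\cS_1$. Now $J$ is a down-set, and it is
  closed under binary joins: if $f(a,b),f(a',b')\in I$ with
  $b,b'\in T$, take $c\in T$ below $b$ and $b'$ to get
  \[ f(a\vee a',c)=f(a,c)\vee f(a',c)\in I. \]
  Thus $J$ is empty or an ideal. By \eqref{eq:test} again, it meets
  every member of the non-empty family $\cS_1$ if and only if
  $J\neq\emptyset$ and $u_1\leq\bigvee J$. This condition does not
  involve $\cS_1$.
\end{proof}

Choosing particular names yields the results of \cite{GV2011} on the
extension of operators. We record them here, although the proof of
canonicity does not need them.

\begin{corollary}[cf.~\cite{GV2011}, Lemma~13 and Corollary~14]
\label{cor:extension}
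  If $f$ is an operator, then $f^\sigma$ preserves non-empty joins in
  each coordinate, and it is the unique Scott-continuous map with
  \[ f^\sigma(\eta(F_1),\dotsc,\eta(F_n))=\eta(f^\cF(F_1,\dotsc,F_n)) \]
  for all filters $F_1,\dotsc,F_n$. Moreover, $f^\cF$ sends covers to
  covers in each coordinate.
\end{corollary}
\begin{proof}
  A non-empty union of names is a name of the corresponding join, so
  Lemma~\ref{lem:names} gives the preservation of joins. Scott
  continuity follows, since directed joins can be taken one coordinate
  at a time. The equation is Lemma~\ref{lem:names} for the names
  $\{F_i\}$. Uniqueness holds because each $u$ is the directed join
  $\bigvee\eta[u]$. The last claim follows from the equation, the
  preservation of joins, and \eqref{eq:cover}.
\end{proof}

In the next theorem, the symbols $\wedge,\vee,0,1$ are interpreted in
$\A^\sigma$ by its own lattice structure, and additional operators by
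their $\sigma$-extensions.

\begin{theorem}[cf.~\cite{GV2011}, Theorem~15, and \cite{GJ1994,GH2001}]
\label{thm:canonicity}
  Let $\A$ be a bounded lattice with additional operations. Let
  $\Omega$ be a set of its operation symbols, possibly including some
  of $\wedge,\vee,0,1$, each of which denotes an operator on $\A$. For
  all $\Omega$-terms $s$ and $t$ in the variables $x_1,\dotsc,x_n$, if
  $\A\models s\preccurlyeq t$ then $\A^\sigma\models s\preccurlyeq t$.
\end{theorem}
\begin{proof}
  We first check that the lattice symbols, too, denote
  $\sigma$-extensions. By density, $0$ and $1$ are the bounds of
  $\A^\sigma$. By \eqref{eq:sigma}, $u\wedge^\sigma v$ is the join of
  all $x\wedge y$ with $x\leq u$ and $y\leq v$ closed, and the terms
  with $x=y$ show that this is $u\wedge v$. An ideal meets
  $\{a\vee b\mid a\in F,\ b\in G\}$ exactly when it meets both $F$ and
  $G$. So by \eqref{eq:test}, $u\vee^\sigma v$ and $u\vee v$ lie below
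  the same open elements, and are equal.

  Now fix $\vec u\in(\A^\sigma)^n$, and let $\cX$ be the family of all
  products $F_1\times\dotsb\times F_n$ with $F_i\in\cN_{u_i}$. It is a
  non-empty family of filters of $\A^n$, closed under binary
  intersections. We claim that for every $\Omega$-term $r$,
  \begin{equation}\label{eq:term}
    r^{\A^\sigma}(\vec u)=\bigvee_{X\in\cX}\ \bigwedge_{a\in X}r^\A(a).
  \end{equation}
  The theorem follows, since the right-hand side is monotone in the
  function $r^\A$.

  For a variable, \eqref{eq:term} is density, and for a constant it is
  trivial. Let $r=\omega(r_1,\dotsc,r_m)$ with $m\geq1$, and assume
  \eqref{eq:term} for each $r_k$. As $r_k^\A$ is order-preserving, this
  assumption says that $\{r_k^\A[X]\mid X\in\cX\}$ is a name of
  $r_k^{\A^\sigma}(\vec u)$. Lemma~\ref{lem:names} therefore gives
  \[ r^{\A^\sigma}(\vec u)=
     \bigvee_{X_1,\dotsc,X_m\in\cX}\ \
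     \bigwedge_{a_1\in X_1,\dotsc,a_m\in X_m}
     \omega^\A\big(r_1^\A(a_1),\dotsc,r_m^\A(a_m)\big). \]
  Replacing every $X_k$ by $X:=X_1\cap\dotsb\cap X_m\in\cX$ can only
  increase the meet, so we may restrict the join to
  $X_1=\dotsb=X_m=X$. Replacing every $a_k\in X$ by
  $a_1\wedge\dotsb\wedge a_m\in X$ can only decrease the value of
  $\omega^\A$, so we may then restrict the meet to $a_1=\dotsb=a_m$.
  What remains is \eqref{eq:term}.
\end{proof}

\begin{remark}
  The conclusion of Lemma~\ref{lem:names} characterises the operators
  among the order-preserving maps. Indeed, comparing the names
  $\{\{a\vee b\}\}$ and $\{\{a\},\{b\}\}$ in one coordinate, with names
  of the form $\{\{c\}\}$ in the others, gives back the definition of
  an operator.
\end{remark}

\section{Discussion} \label{section:discussion}

The argument of \cite{GV2011} rests on the construction of free dcpos
and suplattices, a comparison between the two, and the theorems that
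lift operations and inequalities along a presentation, all taken from
\cite{JMV2008}. It also needs to know that inequalities and the
operator property lift from $\A$ to $\cF(\A)$, and that the lifted
operators respect covers. Our proofs of the two theorems use none of
these results. Freeness comes down to Lemma~\ref{lem:directed}: each
element of $\cG(\A)$ is already a directed set of generators, so there
is an explicit formula for $\overline g$.

The comparison with the other proofs of canonicity is similar. Equation
\eqref{eq:term} is the familiar identity $r^{\A^\sigma}=(r^\A)^\sigma$.
The proofs known to us treat its two layers separately. One argument
handles co-directed meets, either by computing in an algebra of filters
or by showing that extensions compose on closed elements. A second
argument handles joins, by way of Scott continuity or adjoints. Here
both are replaced by the two applications of \eqref{eq:test} in
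Lemma~\ref{lem:names}. That lemma and the induction make up the whole
proof of canonicity, and Scott continuity comes out as a by-product.
No choice principle is used.

The longer arguments do give things that ours does not. The methods of
\cite{GM1997,Suzuki2011,CP2020} reach Sahlqvist-type inequalities in
which order-reversing operations occur, and \cite{GV2011} exhibits
canonicity as an instance of a general theorem on dcpo algebras. For
readers interested in that connection, Theorem~\ref{thm:presentation}
and Corollary~\ref{cor:extension} supply the presentation and the
stability of covers on which it depends.

\end{document}
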